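\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\x{{\mathbf x}}
\def\n{{\mathbf n}}
\def\e{\varepsilon}
\def\FF{{\mathcal F}}
\def\JJ{{\mathcal J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{Clans, Matrices and Cluster Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the $F$-polynomial of every indecomposable module over a clannish
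algebra by products of $2\times2$ matrices. This extends the formula of Assem,
Dupont, Schiffler and Smith for cluster characters of string modules. We deduce
subtraction-free matrix formulae for the cluster characters of all objects,
rigid or not, in the cluster category of any marked surface other than a closed
sphere, with respect to any tagged triangulation.
\end{abstract}

\maketitle

\section*{Introduction}

A cluster character attaches a Laurent polynomial $X^T_M$ to each module $M$
over a 2-Calabi-Yau tilted algebra, and its values on the reachable
indecomposable rigid modules are cluster variables \cite{CC,Palu,FK}. Up to a
monomial factor and a change of variables, $X^T_M$ is the \emph{$F$-polynomial}
of $M$, the generating function of the Euler characteristics of its
Grassmannians of submodules. Over every wild quiver some of these numbers are
negative \cite{LW2}, so there is no subtraction-free formula for all modules
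over all 2-Calabi-Yau tilted algebras.

For string modules there is one. Building on the frieze formula of \cite{ARS},
Assem, Dupont, Schiffler and Smith \cite{ADSS} proved that
$X^T_M=L_M/\x^{\n_M}$, where $L_M$ is given by a product of $2\times2$ matrices
read along the string. Their proof rests on the torus actions of Cerulli Irelli
and Haupt \cite{CI,Haupt}. Haupt also treated band modules, so string algebras
are well understood. For the resulting picture on unpunctured surfaces, see
\cite{GLS2}.

Punctures lead from string algebras to the \emph{clannish algebras} of
Crawley-Boevey \cite{CB}, and here much less is known. Curves on punctured
surfaces have combinatorial expansions by graphs, posets and matrices
\cite{MSW,MW,Wilson,KY,BKK}, and Tsironis \cite{Ts} relates loop graphs to
lattices of submodules. For tagged arcs these expansions are cluster variables,
hence cluster characters. The closest result to ours is due to Geiss,
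Labardini-Fragoso and Wilson \cite{GLW}. For any tagged triangulation of a
surface with boundary, they identify the \emph{generic} cluster characters with
the expansions of laminations, that is, of curves without crossings. In another
direction, Lorscheid and Weist \cite{LW1} computed all $F$-polynomials for
quivers of type $\widetilde{\mathbb D}$. To our knowledge, neither a formula nor
positivity was known for an arbitrary module over a clannish algebra. The
obstacle is that such a module need not carry any useful torus action.

Our main result (Theorem \ref{theorem:main}) computes the $F$-polynomial of
\emph{every} indecomposable module over a clannish algebra, whether it is a
string or a band, symmetric or not, and of any multiplicity. For strings the
answer is a coefficient of a product of $2\times2$ matrices. For bands it is
built from traces of symmetric powers of such a product. It follows that
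$$X^T_M=\frac{1}{\x^{\n_M}}L_M$$
for a class of modules over arbitrary 2-Calabi-Yau tilted algebras, which we
call \emph{clannish} and which contains all string modules.

We then turn to surfaces. The Jacobian algebra of a triangulation is usually not
clannish. Nevertheless, we obtain matrix formulae for all its indecomposable
modules, first for surfaces with boundary (Theorem \ref{theorem:boundary}) and
then for closed surfaces of positive genus (Theorem \ref{theorem:closed}). In
these cases every Grassmannian of submodules has non-negative Euler
characteristic (Corollary \ref{corol:positivity}). We expect the same for closed
spheres, but we do not prove it. We work over $\C$ throughout.

The main idea is to cut a module apart at every point of the quiver and to glue
it back by unipotent matrices. For a suitable ordering of the basis this never
changes the isomorphism class. Averaging over all gluings decouples the pieces,
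and a large torus then acts.

Section \ref{section:formula} presents the formula, and Section
\ref{section:characters} relates it to cluster characters. Section
\ref{section:euclidean} treats a special case, to which the general case is
reduced in Section \ref{section:main}. Section \ref{section:applications} is
devoted to surfaces and Section \ref{section:examples} to examples.

\section{The matrix formula}\label{section:formula}

\subsection{Notations}
Modules are finite dimensional and are viewed as representations of quivers. We
write $\int f\,d\chi$ for the integral of a constructible function with respect
to the Euler characteristic. Such an integral can be computed fibrewise along a
morphism. If $f$ is invariant under a torus, it can be computed on the fixed
locus.

We set
$$\Delta(y)=\begin{bmatrix}1&0\\0&y\end{bmatrix},\qquad
E(c)=\begin{bmatrix}1&c\\0&1\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$
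For a $2\times2$ matrix $A$, let $\tr_mA$ be the trace of its $m$-th symmetric
power, and let $\tr_{-1}A=0$. This is a polynomial with non-negative
coefficients in the entries of $A$. For $m\geq0$, the elements $a_m=\tr_mA$
satisfy
\begin{equation}\label{eq:cheb}
a_{m+1}=a_1a_m-(\det A)a_{m-1},\qquad a_m^2-a_{m+1}a_{m-1}=(\det A)^m.
\end{equation}

\subsection{Clannish algebras and diagrams}\label{ssection:diagrams}
A \emph{sided quiver} is a finite quiver $Q$ with the following data. Some loops
are called \emph{special}, and the other arrows \emph{ordinary}. Each point $v$
has two \emph{sides} $(v,+)$ and $(v,-)$. A special loop is attached to one side
of its point, and that side carries nothing else. An ordinary arrow starts at a
side of its source and ends at a side of its target. At most one arrow starts,
and at most one ends, at each side.

Let $\Lambda_Q$ be the quotient of $\C Q$ by the following relations: each
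special loop is an involution, and an ordinary arrow ending at a side, followed
by the arrow starting at the same side, is zero. This is a clannish algebra,
possibly infinite dimensional. Conversely, every clannish algebra is a quotient
of some $\Lambda_Q$. Indeed, the sides are given by the signs of letters in
\cite[\S2.4]{BC}, and an affine change of a special loop moves the two distinct
roots of its quadratic relation to $\pm1$. So it suffices to study $\Lambda_Q$.
The $F$-polynomial of a $\Lambda_Q$-module $M$ is the integral over all
submodules
$$F_M=\int_{N\subset M}\ \prod_{v\in Q_0}y_v^{\dim N_v}
\prod_{s\text{ special}}t_s^{\tr(s|N)}\,d\chi .$$

A \emph{diagram} $D$ is a finite connected graph of the following kind. Each
vertex $i$, called a \emph{position}, lies over a point $v(i)$ of $Q$. It has
two \emph{half-edges} $(i,\pm)$, lying over the sides $(v(i),\pm)$. An
\emph{ordinary link} joins a half-edge over the start of an ordinary arrow to
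another half-edge over the end of this arrow. A \emph{special link} joins two
distinct half-edges over the side of a special loop. Each half-edge belongs to
at most one link. A half-edge in no link is a \emph{special end} if its side
carries a special loop, and a \emph{free end} otherwise. Thus $D$ is a line or a
cycle. If $h$ belongs to a link, $\bar h$ denotes the other half of this link.
If $h$ is a special end, we set $\bar h=h$.

A \emph{local system} $V$ on $D$ consists of vector spaces $V_i$ and, for each
half-edge $h$ at $i$ with $\bar h$ at $j$, of an isomorphism $\phi_h:V_i\to V_j$,
such that $\phi_{\bar h}=\phi_h^{-1}$. It defines a $\Lambda_Q$-module
$$M(D,V),\qquad M(D,V)_v=\bigoplus_{v(i)=v}V_i .$$
An ordinary arrow $a$ acts on $V_i$ by $\phi_h$ if a link over $a$ starts with a
half-edge $h$ at $i$, and by zero otherwise. A special loop acts on $V_i$ by
$\phi_h$, where $h$ is the half-edge at $i$ over its side.

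The \emph{letter} of a half-edge is \textsf{out} if it starts an ordinary link,
\textsf{in} if it ends one, \textsf{free} if it is a free end, and
\textsf{special} otherwise. We order the letters by
$$\mathsf{in}<\mathsf{free}<\mathsf{out}<\mathsf{special}.$$
Set $\nu(h)=h$ for a free end, and $\nu(h)=(j,-\e)$ if $\bar h=(j,\e)$. Let
$\omega_r(h)$ be the letter of $\nu^r(h)$. The sequence $(\omega_r(h))_{r\geq0}$
is the \emph{ray} of $h$. If $h$ and $k$ lie over the same side and have the
same letter, then $\nu(h)$ and $\nu(k)$ lie over the same side. We call $D$
\emph{primitive} if, for any two positions $i\neq j$ over the same point, the
rays of $(i,\e)$ and $(j,\e)$ differ for some $\e$.

\begin{theorem}[{\cite{CB}, \cite[Main Theorem]{BC}}]\label{theorem:CB}
Every indecomposable $\Lambda_Q$-module is isomorphic to $M(D,V)$ for a
primitive diagram $D$ and an indecomposable local system $V$.
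\end{theorem}

In the language of \cite{BC}, $D$ is the quotient of a string or band by the
group of its shift and reflection symmetries, and $V$ is a representation of
this group. Two places in a word have the same rays exactly when a symmetry
takes one to the other, which gives primitivity. The direction of the special
letters does not affect the module, because $s^{-1}=s$.

\subsection{A formula for diagrams}\label{ssection:formula}
Let $D$ be primitive. We give each link a direction and a weight. An ordinary
link has the direction of its arrow and the weight $c=1$. A special link over
$s$, with halves $(i,\e)$ and $(j,\e)$, has the weight $c=t_s+t_s^{-1}$. The
rays of $(i,-\e)$ and $(j,-\e)$ differ by primitivity, and we direct the link
from $i$ to $j$ if the first ray is lexicographically smaller. The same
comparison is used to orient special letters in \cite{CB,BC}.

Number the positions $1,\ldots,n$ along $D$. If the link from $i$ to the next
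position has weight $c$, let $C_i=E(c)$ when it points forwards and
$C_i=E(c)^\top$ when it points backwards. We set
\begin{equation}\label{eq:A}
A=\Delta(y_{v(1)})\,C_1\,\Delta(y_{v(2)})\cdots C_{n-1}\,\Delta(y_{v(n)}),
\end{equation}
with a last factor $C_n$ if $D$ is a cycle. Note that $\det A=\prod_iy_{v(i)}$.

If the first end of a line is special, with variable $t$, we set
$u_\pm=(1,t^{\pm1})^\top$ and $K=E(t+t^{-1})$. If it is free, we give it the
sign $+$ and set $u_+=(1,1)^\top$. The last end gives $t'$, $u'_\pm$ and $K'$ in
the same way. Finally, let
$$f_{\e\e'}=u_\e^\top A\,u'_{\e'},\qquad \Theta=KAK'A^\top .$$

\begin{defi}\label{defi:P}
For an indecomposable local system $V$ on $D$, we define $P_{D,V}$ as follows.
\begin{enumerate}[(a)]
\item If $D$ is a line and $V$ has rank one, with signs $\e,\e'$ at the ends,
then $P_{D,V}=f_{\e\e'}$.
\item If $D$ is a cycle and the monodromy of $V$ is a Jordan block of size $m$,
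then $P_{D,V}=\tr_mA$.
\item If $D$ has two special ends and $V$ is uniserial with $m$ isomorphic
composition factors of rank two, then $P_{D,V}=\tr_m\Theta$.
\item If $D$ has two special ends and $V$ is uniserial with $l$ composition
factors of rank one, the socle having signs $\e,\e'$, then
$$P_{D,V}=\begin{cases}
f_{\e\e'}\,\tr_m\Theta&\text{if }l=2m+1,\\
\tr_m\Theta+t^{\e}t'^{\e'}(\det A)\tr_{m-1}\Theta&\text{if }l=2m.
\end{cases}$$
\end{enumerate}
\end{defi}

These cases are exhaustive, since (c) and (d) list the indecomposable
representations of the infinite dihedral group. In (d) the composition factors
have signs $(\e,\e')$ and $(-\e,-\e')$ alternately. In every case $P_{D,V}$ has
non-negative coefficients.

\section{Cluster characters and clannish modules}\label{section:characters}

\subsection{Lifts}
For a representation $M$ of any quiver, let
$F_M=\sum_{\mathbf e}\chi(\Gr_{\mathbf e}(M))\,\mathbf y^{\mathbf e}$. Recall
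that $F_{M\oplus N}=F_MF_N$ \cite{CC,DWZ2}.

Suppose that the arrows have degrees $d(a)\in\Z$, and that $M$ has a grading
$M_v=\bigoplus_{n\in\Z}M_{v,n}$ for which each $M_a$ is homogeneous of degree
$d(a)$. The spaces $M_{v,n}$ form a representation $\widetilde M$ of a covering
quiver, which we call a \emph{lift} of $M$.

\begin{lem}[\cite{CI,Haupt}]\label{lem:lift}
$F_M$ is obtained from $F_{\widetilde M}$ by the substitution
$y_{v,n}\mapsto y_v$.
\end{lem}
\begin{proof}
The grading defines an action of $\C^*$ on $\Gr_{\mathbf e}(M)$, and its fixed
points are the graded submodules.
\end{proof}

Let $Q$ be a sided quiver with at most one special loop at each point. By
decomposing into eigenspaces of the special loops, we view a $\Lambda_Q$-module
as a representation of the \emph{split quiver}. There, a point $v$ with a
special loop $s$ is replaced by two points $v^\pm$, and each ordinary arrow by
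its components. The two notions of $F$-polynomial agree under
$y_{v^\pm}=y_vt_s^{\pm1}$.

\begin{defi}
An indecomposable representation $M$ of a quiver is \emph{clannish} if finitely
many successive lifts, possibly none, turn it into a $\Lambda_Q$-module $M(D,V)$
as in Theorem \ref{theorem:CB}, viewed on the split quiver. Points and arrows at
which a representation vanishes are ignored. We write $P_M$ for $P_{D,V}$,
expressed in the variables of the original quiver by the above substitutions.
\end{defi}

\begin{exmp}\label{exmp:strings}
A string representation of any quiver is clannish (compare \cite{Haupt}).
Indeed, if the string visits some point twice, then a shortest closed subwalk
uses some arrow exactly once. Giving this arrow degree one and the other arrows
degree zero yields a lift which separates the two visits. After finitely many
steps we reach a thin representation of a quiver of type $\mathbb A$.
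\end{exmp}

\subsection{Cluster characters and normalisation}\label{ssection:normalisation}
Let $T$ be a cluster-tilting object in a Hom-finite triangulated 2-Calabi-Yau
category, and let $\mathcal Q$ be the quiver of $B_T=\End(T)$. Write
$\langle M,N\rangle=\dim\Hom_{B_T}(M,N)-\dim\Ext^1_{B_T}(M,N)$. Let $b_{ij}$ be
the number of arrows $j\to i$ minus the number of arrows $i\to j$, and let
$\hat y_j=\prod_ix_i^{b_{ij}}$. The cluster character \cite{Palu,FK} of a
$B_T$-module $M$ is
\begin{equation}\label{eq:X}
X^T_M=F_M(\hat y)\prod_{i\in\mathcal Q_0}x_i^{-\langle S_i,M\rangle}.
\end{equation}
Coefficients are obtained by freezing some points of $\mathcal Q$.

For a clannish $B_T$-module $M$, put $m_i=\dim M_i-\sum_{i\to j}\dim M_j$, where
the sum runs over the arrows starting at $i$. We define
$$L_M=P_M(\hat y)\prod_ix_i^{-m_i},\qquad
\n_M=\big(\langle S_i,M\rangle-m_i\big)_{i\in\mathcal Q_0}.$$
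For a string module, $\n_M$ is the normalising vector of \cite{ADSS}, and $L_M$
is the Laurent polynomial defined there. Indeed, both matrix products expand as
sums over the successor-closed sets of positions. In both, a position over $v$
contributes $x_v^{-1}\prod_{v\to j}x_j$ if it belongs to the set, and
$x_v^{-1}\prod_{j\to v}x_j$ otherwise.

\section{A formula for the euclidean types
$\widetilde{\mathbb A}$ and $\widetilde{\mathbb D}$}\label{section:euclidean}

We first count subrepresentations on the diagram itself. With the directions and
weights of Section \ref{ssection:formula}, let
\begin{equation}\label{eq:FF}
\FF(V)=\int\ \prod_iy_{v(i)}^{\dim N_i}
\prod_{\text{links }i\to j}c^{\,\dim N_j-\dim N_i}
\prod_{\text{special ends }h}t_h^{\tr(\phi_h|N)}\,d\chi .
\end{equation}
Here $c$ is the weight of the link and $t_h$ is the variable of the loop under
$h$. The integral runs over the families of subspaces $N_i\subset V_i$ such that
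each link $i\to j$ maps $N_i$ into $N_j$, and each special end preserves the
subspace at its position.

\begin{prop}\label{prop:euclidean}
If $V$ is indecomposable, then $\FF(V)=P_{D,V}$.
\end{prop}

This amounts to a matrix form of known formulae for euclidean quivers
\cite{Dupont,Haupt,LW1}. We give a short proof, based on an identity which is
used again in Section \ref{section:applications}.

\begin{lem}\label{lem:identity}
Let $A,K,K'$ be $2\times2$ matrices and $u_\pm,u'_\pm$ be vectors such that
$$K=u_+u_-^\top+aJ=u_-u_+^\top+bJ,\qquad
K'=u'_+u_-'^\top+a'J=u'_-u_+'^\top+b'J.$$
Put $f_{\e\e'}=u_\e^\top Au'_{\e'}$. Then, for any vector $u$,
\begin{align*}
u^\top AK'A^\top u&=(u^\top Au'_+)(u^\top Au'_-),\\
\tr(KAK'A^\top)&=f_{++}f_{--}-(aa'+bb')\det A.
\end{align*}
\end{lem}
\begin{proof}
The first identity holds because $J$ is antisymmetric. For the second, we have
$AJA^\top=A^\top JA=(\det A)J$, $u_+^\top Ju_-=b-a$ and $u_+'^\top Ju'_-=b'-a'$.
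Expanding with the second expression of $K$ and the first expression of $K'$
gives $f_{++}f_{--}+\big(a'(b-a)-b(b'-a')-2a'b\big)\det A$.
\end{proof}

The data of Section \ref{ssection:formula} satisfy the hypothesis with
$(a,b)=(t,t^{-1})$ and $(a',b')=(t',t'^{-1})$. Since $\Theta$ is unchanged when
$t$ or $t'$ is inverted, we get
\begin{equation}\label{eq:ff}
f_{\e\e'}f_{-\e,-\e'}=\tr\Theta+(t^\e t'^{\e'}+t^{-\e}t'^{-\e'})\det A .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:euclidean}]
If $V$ has rank one, then \eqref{eq:FF} is a sum over the sequences
$(\dim N_i)\in\{0,1\}^n$. This sum is the expansion of $f_{\e\e'}$ or of
$\tr A$.

In general, we regard the weights of all positions and links as independent
indeterminates. Inserting a position of weight $1$ together with a link of
weight $0$ changes neither side. So we may assume that a cycle has links in both
directions, and that a line has at least three positions. On a line, we replace
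the two end spaces by the eigenspaces of their involutions. Then $V$ becomes a
representation of an acyclic quiver of type $\widetilde{\mathbb A}$ or
$\widetilde{\mathbb D}$, and $\FF(V)$ is a monomial specialisation of its
$F$-polynomial. The local systems in (b) and (c) form homogeneous tubes, and
those in (d) form two tubes of rank two \cite{DR}. For an almost split sequence
$0\to L\to L'\to L''\to0$, \cite[Lemma 3.11]{CC} gives
\begin{equation}\label{eq:AR}
F_LF_{L''}=F_{L'}+\mathbf y^{\mathbf{dim}\,L''}.
\end{equation}
These relations determine the $F$-polynomials in a tube from those at its mouth.
Comparing them with \eqref{eq:cheb} proves case (b).

Now let $D$ have two special ends, and let $V$ have rank two, neither involution
being scalar. Split \eqref{eq:FF} according to the sequence $(\dim N_i)$. Each
maximal run of ones in this sequence carries a single line. Unless the run is
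all of $D$, this line is either arbitrary or one of the two eigenlines of one
involution. So the contribution of any sequence other than $(1,\ldots,1)$ does
not depend on $V$. The sequence $(1,\ldots,1)$ contributes
$t^\e t'^{\e'}\det A$ for each common eigenline with signs $\e,\e'$. Compare a
simple $V$ with the direct sum of the rank one systems with signs $(+,+)$ and
$(-,-)$. By \eqref{eq:ff} we obtain $\FF(V)=\tr\Theta$. As
$\det\Theta=(\det A)^2$, case (c) follows from \eqref{eq:cheb} and
\eqref{eq:AR}.

In case (d), put $\delta=\det A$, $a_m=\tr_m\Theta$, $p=t^\e t'^{\e'}\delta$,
$p'=\delta^2/p$, $f=f_{\e\e'}$ and $f'=f_{-\e,-\e'}$. Let $W_l$ and $W'_l$ be
the uniserial systems of rank $l$ whose socles have signs $(\e,\e')$ and
$(-\e,-\e')$. The almost split sequences are
$0\to W_l\to W_{l+1}\oplus W'_{l-1}\to W'_l\to0$. For the claimed values,
\eqref{eq:AR} with $l=2m$ and with $l=2m+1$ reads
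\begin{align*}
(a_m+pa_{m-1})(a_m+p'a_{m-1})&=ff'a_ma_{m-1}+\delta^{2m},\\
ff'a_m^2&=(a_{m+1}+pa_m)(a_m+p'a_{m-1})+p'\delta^{2m}.
\end{align*}
Both equalities follow from \eqref{eq:cheb} and $ff'=a_1+p+p'$.
\end{proof}

\section{The general case}\label{section:main}

In Sections \ref{ssection:order} to \ref{ssection:cutting}, $D$ is a primitive
diagram, $V$ is any local system on $D$, and $M=M(D,V)$. We show that
$F_M=\FF(V)$.

\subsection{Ordering the positions}\label{ssection:order}
We order the positions over a given point lexicographically, according to the
interleaved sequences
$$\omega_0(i,+),\ \omega_0(i,-),\ \omega_1(i,+),\ \omega_1(i,-),\ \ldots$$
This is a total order because $D$ is primitive. If the sequences of $i$ and $j$
first differ at the term $\omega_r(\,\cdot\,,\e)$, we say that the pair has
\emph{depth} $r$ and is \emph{decided on the side} $\e$. Thus two parallel
strands are ordered by the nearest place where they separate. This is in the
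spirit of the combinatorial description of curves in minimal position
\cite{CoL}.

\begin{lem}\label{lem:order}
\begin{enumerate}[a)]
\item Let $i<j$ have depth $r\geq1$ and be decided on the side $\e$. Put
$h=(i,\e)$ and $k=(j,\e)$, and write $\bar h=(i',\e')$ and $\bar k=(j',\e')$.
Then $i'<j'$, and this pair has depth $r-1$ and is decided on the side $-\e'$.
\item A special link is directed from its smaller position to its larger one.
\end{enumerate}
\end{lem}
\begin{proof}
a) The half-edges $h$ and $k$ have the same letter. It is not \textsf{free},
since their rays differ. The rays of $(i',-\e')=\nu(h)$ and $(j',-\e')=\nu(k)$
first differ at the index $r-1$, where the first is smaller. The rays of
$\bar h$ and $\bar k$ begin with the same letter, and continue with the rays of
$(i,-\e)$ and $(j,-\e)$. Hence they agree at all indices up to $r$.

b) Let the halves of the link be $(i,\e)$ and $(j,\e)$. Their rays consist of
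the letter \textsf{special} followed by the rays of $(j,-\e)$ and $(i,-\e)$
respectively. So the pair is decided on the side $-\e$, by the comparison which
defines the direction of the link.
\end{proof}

\subsection{Twisting a module}
Let $U_v\subset GL(M_v)$ be the unipotent group with Lie algebra
$\bigoplus_{i<j}\Hom(V_j,V_i)$, where $i$ and $j$ lie over $v$. Let
$G=\prod_v(U_v\times U_v)$, with one factor for each side. It acts on the affine
space of all representations of $Q$ on the spaces $M_v$, by
$$(gM)_a=g_{\sigma'}M_a\,g_\sigma^{-1}$$
for an arrow $a$ from the side $\sigma$ to the side $\sigma'$. For a special
loop we take $\sigma'=\sigma$. The diagonal subgroup $G_0=\prod_vU_v$ acts by
change of basis.

\begin{prop}\label{prop:twist}
We have $gM\simeq M$ for every $g\in G$.
\end{prop}
\begin{proof}
Let $\mathfrak g$, $\mathfrak g_0$ and $\mathfrak s$ be the Lie algebras of $G$,
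of $G_0$ and of the stabiliser of $M$ in $G$. We claim that
$\mathfrak g=\mathfrak g_0+\mathfrak s$.

For $i<j$ and $\xi\in\Hom(V_j,V_i)$, let $\xi^\pm\in\mathfrak g$ be the copy of
$\xi$ on the side $(v(i),\pm)$. These elements span $\mathfrak g$, and
$\xi^++\xi^-\in\mathfrak g_0$. It is therefore enough to prove that
$\xi^\e\in\mathfrak g_0+\mathfrak s$ when the pair is decided on the side $\e$.
Put $h=(i,\e)$ and $k=(j,\e)$. We use induction on the depth $r$.

If $r=0$, the letter of $h$ is smaller than that of $k$. So their side carries
no special loop, $h$ is not \textsf{out}, and $k$ is not \textsf{in}. Hence
$M_b\xi=0$ if $b$ starts at this side, and $\xi M_a=0$ if $a$ ends at this side.
This means that $\xi^\e\in\mathfrak s$.

If $r\geq1$, we use the notation of Lemma \ref{lem:order}, and put
$\zeta=\phi_h\xi\phi_k^{-1}\in\Hom(V_{j'},V_{i'})$. We check that
$\xi^\e+\zeta^{\e'}\in\mathfrak s$. Suppose first that $h$ and $k$ start links
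over an ordinary arrow $b$. Then $\zeta M_b=M_b\xi$. We have $\xi M_a=0$ for an
arrow $a$ ending at the side of $k$, because $k$ is not \textsf{in}. We have
$M_{a'}\zeta=0$ for an arrow $a'$ starting at the side of $\bar h$, because
$\bar h$ is not \textsf{out}. These equalities give the assertion, even if some
of the arrows or sides coincide. If $h$ and $k$ end ordinary links, we exchange
the roles of $\xi$ and $\zeta$. If they lie over a special loop $s$, then
$\zeta=M_s\xi M_s$, so $\xi+\zeta$ commutes with $M_s$.

By Lemma \ref{lem:order} and induction, $\zeta^{-\e'}$ belongs to
$\mathfrak g_0+\mathfrak s$. Hence so do $\zeta^{\e'}$ and $\xi^\e$, and the
claim is proved.

It follows that the orbits $G_0M\subset GM$ have the same dimension. The orbit
$G_0M$ is closed, as is every orbit of a unipotent group on an affine variety
\cite{Ros}. Since $GM$ is irreducible, we conclude that $G_0M=GM$.
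\end{proof}

\subsection{Cutting a module}\label{ssection:cutting}
For a subspace $N\subset M_v$, let $\gr_jN$ be the projection of
$N\cap\bigoplus_{i\leq j}V_i$ to $V_j$. By Gaussian elimination, two subspaces
lie in the same $U_v$-orbit if and only if they have the same $\gr_j$ for all
$j$.

\begin{prop}\label{prop:cut}
We have $F_M=\FF(V)$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the variety of families of subspaces $N_\sigma\subset M_v$,
one for each side $\sigma=(v,\pm)$, such that $M_aN_\sigma\subset N_{\sigma'}$
for each arrow $a$ from $\sigma$ to $\sigma'$, special loops included. No
relation is imposed between the two sides of a point. We give such a family the
weight
$$\mathrm{wt}=\prod_vy_v^{\dim N_{(v,+)}}\prod_st_s^{\tr(s|N_{\sigma(s)})},$$
where $\sigma(s)$ is the side of $s$. We integrate this weight in two ways over
$$\mathcal I=\big\{(g,N)\in G\times\mathcal N\ \big|\
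g_{(v,+)}N_{(v,+)}=g_{(v,-)}N_{(v,-)}\text{ for all }v\big\}.$$

The fibre over $g\in G$ is the variety of submodules of $gM$, with its usual
weight. By Proposition \ref{prop:twist}, the integral equals $\chi(G)F_M=F_M$.

The fibre over $N\in\mathcal N$ is empty unless $N$ belongs to
$$\mathcal N'=\big\{N\ \big|\ \gr_iN_{(v(i),+)}=\gr_iN_{(v(i),-)}
\text{ for all positions }i\big\}.$$
In that case it is isomorphic to a product of unipotent groups, so its Euler
characteristic is $1$. Hence $F_M=\int_{\mathcal N'}\mathrm{wt}\,d\chi$.

The space attached to a side is the direct sum of one copy of $V_i$ for each
half-edge $(i,\e)$ over this side. Consider the following torus. It has one
factor $\C^*$ for each link and for each end, which scales the corresponding
summands. It has one more factor, which scales all summands with letter
\textsf{in}. This torus commutes with the special loops and rescales the
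ordinary arrows, so it acts on $\mathcal N$. It preserves the weight and every
$\gr_i$. We may therefore integrate over its fixed points in $\mathcal N'$.

A fixed point in $\mathcal N$ is a direct sum of the following independent data:
\begin{itemize}
\item a subspace for each free end, and an invariant subspace for each special
end;
\item for each ordinary link, a subspace at each half, the first being mapped
into the second;
\item for each special link $i\to j$, a subspace $W\subset V_i\oplus V_j$
invariant under the loop.
\end{itemize}
It belongs to $\mathcal N'$ when the two half-edges at each position $i$ give
the same $\gr_i$. We call this subspace $N_i$.

It remains to integrate over $W$ with $N_i$ and $N_j$ fixed. Identify $V_j$ with
$V_i$ along the link, so that the loop exchanges the two summands. Then
$$W=\{(w+w',w-w')\mid w\in W^+,\ w'\in W^-\}$$
for arbitrary subspaces $W^\pm\subset V_i$, and the trace of the loop on $W$ is
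$\dim W^+-\dim W^-$. We have $i<j$ by Lemma \ref{lem:order}, so
$$N_i=\gr_iW=W^+\cap W^-,\qquad N_j=\gr_jW=W^++W^-.$$
Thus $N_i\subset N_j$, and $W$ amounts to an ordered decomposition of $N_j/N_i$
into two summands. Let $d=\dim N_j/N_i$. The decompositions whose first summand
has dimension $e$ form an affine bundle over a Grassmannian, with Euler
characteristic $\binom de$. The link therefore contributes
$\sum_e\binom de t_s^{2e-d}=(t_s+t_s^{-1})^d$, and we obtain \eqref{eq:FF}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theorem:main}
\begin{enumerate}[a)]
\item Let $M$ be an indecomposable module over a clannish algebra, and write
$M\simeq M(D,V)$ as in Theorem \ref{theorem:CB}. Then
$$F_M=P_{D,V}.$$
\item Let $M$ be a clannish module over a 2-Calabi-Yau tilted algebra $B_T$.
Then
$$X^T_M=\frac1{\x^{\n_M}}L_M .$$
\end{enumerate}
\end{theorem}
\begin{proof}
Part a) follows from Propositions \ref{prop:euclidean} and \ref{prop:cut}. In
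b), part a) and Lemma \ref{lem:lift} give $F_M=P_M$, and we conclude by
\eqref{eq:X}.
\end{proof}

By Example \ref{exmp:strings} and Section \ref{ssection:normalisation}, the main
theorem of \cite{ADSS} over $\C$ is the case of b) in which $D$ is a line
without special links or special ends.

\section{Applications}\label{section:applications}

Let $\Sigma$ be a marked surface in the sense of \cite{FST}, and let $\Gamma$ be
an ideal triangulation. We denote by $\JJ_\Gamma$ the Jacobian algebra of
Labardini-Fragoso's quiver with potential \cite{LF1,LF4}, for any choice of
non-zero scalars at the punctures. The Jacobian algebra of a tagged
triangulation is also of this form \cite{CL,LF4}.

\subsection{A formula for surfaces with boundary}
We take a variable $Y_e$ for each arc $e$ of $\Gamma$. If $r$ is the radius of a
self-folded triangle with enclosing loop $\ell$, we set $y_r=Y_\ell Y_r$. For
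every other arc we set $y_e=Y_e$. For a puncture $p$, let $\Pi_p$ be the product
of the $Y_e$ over the ends of arcs at $p$. In each triangle, self-folded or not,
we join the three sides by a cycle of arrows, in the sense used to define the
quiver of $\Gamma$.

A \emph{curve} either joins two marked points or is closed. It is
non-contractible, it may cross itself, and it is drawn with as few crossings
with $\Gamma$ as possible. If $\gamma$ crosses the arcs $e_1,\ldots,e_n$, then
consecutive crossings are joined by arrows $\alpha_i$. We define $A_\gamma$ by
\eqref{eq:A}, using the matrices $\Delta(Y_{e_i})$ and giving each $\alpha_i$
the weight $1$. These are the usual matrices of \cite{FG,MW,KY}.

An end of $\gamma$ has a \emph{tag}, which is $+$ on the boundary and $\pm$ at a
puncture. Let $w_+=w'_+=(1,1)^\top$. Suppose that $\gamma$ ends at a puncture
$q$. Let $b_1\to\cdots\to b_d$ be the arcs met in one turn around $q$, numbered
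so that the last triangle of $\gamma$ contains the arrows $b_1\to e_n\to b_d$.
With $\pi_j=Y_{b_j}\cdots Y_{b_d}$ and $\pi_{d+1}=1$, we set
$$w'_-=(\pi_2+\cdots+\pi_{d+1},\ \pi_1+\cdots+\pi_d)^\top.$$
This vector encodes the loop in the posets of \cite{Wilson}. We define $w_-$ in
the same way at the starting point, and we set
$$P_\gamma^{\e\e'}=w_\e^\top A_\gamma w'_{\e'} .$$

If $\gamma$ ends at a puncture $q$, let $\gamma'$ be the curve which follows
$\gamma$, turns once around $q$ against the arrows, and returns along $\gamma$.
If $\gamma$ also starts at a puncture $p$, let $\beta(\gamma)$ be the closed
curve which in addition turns around $p$ against the arrows, and put
$\kappa=(\Pi_p\Pi_q)^{1/2}$. For any closed curve $\beta$, let
$$H_{\beta,m}=(\det A_\beta)^{-m/2}\,\tr_mA_\beta .$$
If $\gamma$ is itself an arc of $\Gamma$, we set $P^{++}_\gamma=1$,
$P^{+-}_\gamma=P^{++}_{\gamma'}$ and
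$P^{--}_\gamma=H_{\beta(\gamma),1}+\kappa+\kappa^{-1}$, and we define
$P_\gamma^{-+}$ by symmetry.

\begin{theorem}\label{theorem:boundary}
Suppose that $\Sigma$ has non-empty boundary, and let $M$ be an indecomposable
$\JJ_\Gamma$-module. Then, up to a monomial factor in the $Y_e^{\pm1/2}$, the
polynomial $F_M$ is one of the following:
\begin{enumerate}[a)]
\item $P^{\e\e'}_\gamma$, for a curve $\gamma$ with tags $\e,\e'$;
\item $H_{\beta,m}$, for a closed curve $\beta$;
\item $P^{\e\e'}_\gamma H_{\beta,m}$ or
$H_{\beta,m}+\Pi_p^{-\e/2}\Pi_q^{-\e'/2}H_{\beta,m-1}$, where $\gamma$ joins two
punctures $p$ and $q$, possibly equal, and $\beta=\beta(\gamma)$.
\end{enumerate}
\end{theorem}

The proof shows that the curve, the tags and $m$ do not change when $\Gamma$ is
flipped and $M$ is mutated. As in \cite{GLW}, we compare both sides for one
triangulation and then follow flips.

\begin{proof}
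\emph{Step 1: functions attached to curves.} We recall some standard facts from
\cite{FG,FT}. Lift $\Gamma$ to the universal cover of $\Sigma$ minus its
punctures. Positive values of the $Y_e$ determine a map from the vertices of the
lifted triangulation to $\mathbb P^1(\R)$, with cross-ratios $Y_e$. This map
preserves the cyclic order, and is equivariant for a representation $\rho$ of
the fundamental group in $PSL_2(\R)$. For one lift of each marked point, choose
a non-zero vector in the corresponding line. Transport it to the other lifts by
fixed deck transformations.

For a lifted curve, arc or boundary segment, let $\lambda$ be the absolute value
of the determinant of the vectors at its ends. These numbers satisfy the Ptolemy
relations, and $Y_e=\lambda_b\lambda_d/\lambda_a\lambda_c$ if the arrows at a
lift of $e$ are $a,c\to e\to b,d$. We view all these quantities as functions of
the configuration of vectors, which makes sense for every triangulation. The
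function $\Pi_p$ does not depend on $\Gamma$, and the monodromy around $p$ has
eigenvalues $\Pi_p^{\pm1/2}$ up to sign.

We write $\doteq$ for equality up to a product of real powers of the $\Pi_p$ and
of the $\lambda$ of boundary segments. In this sense $\lambda_\gamma$ does not
depend on the lift of $\gamma$. Put $x_\ell=\lambda_\ell/\lambda_r$ for the loop
of a self-folded triangle, and $x_e=\lambda_e$ for every other arc. Then
$y_e\doteq\hat y_e$. Under the flip of an arc $k$, the $y_e$ undergo $Y$-seed
mutation, and
\begin{equation}\label{eq:exchange}
x_kx'_k\doteq(1+y_k)\prod_ix_i^{[-b_{ik}]_+},
\end{equation}
where $[b]_+=\max(b,0)$.

Let $\gamma$ be a non-closed curve crossing $e_1,\ldots,e_n$. Let $e_0\to e_1$
and $e_{n+1}\to e_n$ be the arrows into $e_1$ and $e_n$ in its first and last
triangles, and let $s(\alpha_i)$ be the source of $\alpha_i$. The type
$\mathbb A$ formula \cite{ADSS,MW}, applied to the polygon crossed by a lift of
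$\gamma$, gives
\begin{equation}\label{eq:lambda}
\lambda_\gamma\doteq\mu_\gamma P^{++}_\gamma,\qquad
\mu_\gamma=\lambda_{e_0}\lambda_{e_{n+1}}
\frac{\prod_i\lambda_{s(\alpha_i)}}{\prod_{i=1}^n\lambda_{e_i}} .
\end{equation}
For a closed curve we have $H_{\beta,1}=|\tr\rho(\beta)|$. By \eqref{eq:cheb},
all the $H_{\beta,m}$ are thus independent of $\Gamma$. Each arrow $a\to b$
along $\beta$ contributes $\lambda_b/\lambda_a$ to $\det A_\beta=\prod_iY_{e_i}$.
Hence
\begin{equation}\label{eq:H}
H_{\beta,m}\doteq\mu_\beta^m\,\tr_mA_\beta,\qquad
\mu_\beta=\frac{\prod_i\lambda_{s(\alpha_i)}}{\prod_i\lambda_{e_i}} .
\end{equation}

\emph{Step 2: functions attached to modules.} Flips correspond to mutations of
quivers with potentials, and these potentials are non-degenerate \cite{LF1}.
Mutation preserves the indecomposability of decorated representations
\cite{DWZ1}. An indecomposable decorated representation is either a module or a
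negative simple. For a module $M$, put $Z_M=\x^{\mathbf g}F_M(y)$, where
$$g_k=\dim\ker\partial_k-\dim M_k$$
and $\partial_k:\bigoplus_{k\to j}M_j\to\bigoplus_{i\to k}M_i$ is given by the
second derivatives of the potential \cite{DWZ2}. For the negative simple at $k$,
put $Z=x_k$.

By \cite[Lemma 5.2]{DWZ2}, for the mutation at $k$ there are integers
$\eta,\eta'$ such that $g_k=-g'_k=\eta-\eta'$ and
$$g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\eta\quad(j\neq k),\qquad
(1+y_k)^{\eta}F(y)=(1+y_k^{-1})^{\eta'}F'(y').$$
Thus $F'(y')=y_k^{\eta'}(1+y_k)^{g_k}F(y)$. Together with \eqref{eq:exchange}
and $y_k\doteq\hat y_k$, this gives $Z'\doteq Z$.

\emph{Step 3: a clannish triangulation.} There is a triangulation $\Gamma_0$ in
which every puncture is enclosed in a self-folded triangle, and
$\JJ_{\Gamma_0}$ is isomorphic to an algebra $\Lambda_Q$ \cite[\S4]{QZ}. The
points of $Q$ are the arcs other than the radii, and the sides of an arc are its
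two triangles. Each self-folded triangle carries a special loop, and the other
triangles give the ordinary arrows. In the split quiver we name the two copies
of a point $v$ with a special loop so that $v^+=\ell$ and $v^-=r$. Then
$y_vt=Y_\ell$, and $t=Y_r^{-1/2}=\Pi_p^{-1/2}$ for the enclosed puncture $p$.

A primitive diagram $D$ determines a curve. Positions are crossings with arcs,
and ordinary links are passages through triangles. An end runs to the opposite
vertex of its triangle. A special link is the passage $\ell\to r\to\ell$ through
a self-folded triangle, in the direction of the link. We have
\begin{align*}
\Delta(y_v)E(t+t^{-1})\Delta(y_v)
&=\Delta(Y_\ell)E(1)\Delta(Y_r)E(1)\Delta(Y_\ell),\\
\Delta(y_v)(1,t)^\top&=\Delta(Y_\ell)(1,1)^\top.
\end{align*}
So the matrix product of $D$, with signs $+$ at the ends, is that of its curve.
If $D$ has two special ends and its curve is $\gamma$, then $\Theta$ has the
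same trace and determinant as $A_{\beta(\gamma)}$.

Next we compute $\x^{\mathbf g}$ for $M=M(D,V)$. The map $\partial_k$ is the
direct sum of the actions of the arrows opposite to $k$ in the adjacent
triangles which are not self-folded. Here a radius is treated like its loop, and
a missing arrow acts by zero. It follows that $\mathbf g$ is additive on the
composition factors of $V$. In rank one, the kernels contribute $\lambda_a$ for
each ordinary link $a\to b$, and $\lambda_{e_0}$ or $\lambda_{e_{n+1}}$ for each
free end. The terms $-\dim M_k$ contribute $\lambda_e^{-1}$ for each position
over an arc $e$ without special loop, $\lambda_\ell^{-1}$ for each special link,
and $x_\ell^{-1}=\lambda_r/\lambda_\ell$ for each special end with sign $+$.
These are exactly the factors of $\mu$ in \eqref{eq:lambda} and \eqref{eq:H}. A
special end with sign $-$ contributes $x_r^{-1}$. So two opposite eigenvalues at
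a special end together contribute $\lambda_\ell^{-1}$, as does a turn around the
puncture.

For a line with curve $\gamma$, write $Z^{\e\e'}$ for the function of the rank
one system with signs $\e,\e'$. Theorem \ref{theorem:main} and Lemma
\ref{lem:identity} now give
\begin{equation}\label{eq:Z}
Z^{++}\doteq\lambda_\gamma,\qquad Z^{++}Z^{+-}\doteq\lambda_{\gamma'},\qquad
Z^{++}Z^{--}\doteq H_{\beta(\gamma),1}+\kappa+\kappa^{-1},
\end{equation}
and symmetrically for $Z^{-+}$. The negative simples fit into the first two
formulae, since $x_\ell\doteq\lambda_{r'}/\lambda_r$ and $x_e=\lambda_e$
otherwise. In cases (b) and (c) of Definition \ref{defi:P} we get
$Z_M\doteq H_{\beta,m}$, where $\beta$ is the curve of $D$ or $\beta(\gamma)$
respectively. In case (d) we get
\begin{equation}\label{eq:Ztubes}
Z_M\doteq Z^{\e\e'}H_{\beta,m}\qquad\text{or}\qquad
Z_M\doteq H_{\beta,m}+\Pi_p^{-\e/2}\Pi_q^{-\e'/2}H_{\beta,m-1}.
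\end{equation}

\emph{Step 4: an arbitrary triangulation.} The triangulation $\Gamma$ is
connected to $\Gamma_0$ by flips \cite{FST}. By Step 2, $Z_M$ is one of the
functions found in Step 3, and we expand it with respect to $\Gamma$.

Suppose that $\gamma\notin\Gamma$ ends at a puncture $q$, and put
$\pi=\pi_1+\cdots+\pi_{d+1}$. The turn
$e_n\to b_d\leftarrow\cdots\leftarrow b_1\to e_n$ contributes the matrix
$$\Omega'=\begin{bmatrix}\pi-\Pi_q&\pi\\ \pi-\Pi_q-1&\pi-1\end{bmatrix}
=w'_+w_-'^\top+J=w'_-w_+'^\top+\Pi_qJ .$$
Define $\Omega$ similarly at $p$. Then
$A_{\gamma'}=A_\gamma\Omega'A_\gamma^\top$ and
$A_{\beta(\gamma)}=\Omega A_\gamma\Omega'A_\gamma^\top$. Lemma
\ref{lem:identity} gives
$$P^{++}_{\gamma'}=P^{++}_\gamma P^{+-}_\gamma,\qquad
H_{\beta(\gamma),1}+\kappa+\kappa^{-1}
=\frac{P^{++}_\gamma P^{--}_\gamma}{\kappa\det A_\gamma}.$$
By \eqref{eq:lambda} and \eqref{eq:Z}, $Z^{\e\e'}$ is therefore
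$P^{\e\e'}_\gamma$ times a monomial in the $\Pi_p$ and in the $\lambda$ of the
arcs of $\Gamma$ and of the boundary segments. If $\gamma\in\Gamma$, the same
holds by the definition of $P^{\e\e'}_\gamma$. With \eqref{eq:Ztubes}, we
conclude that $F_M(y)$ is such a monomial times one of the listed expressions.

Finally, we are free to choose the vectors. Normalise each of them as a member
of a triple, attached to a lifted triangle of $\Gamma$, whose three determinants
are $\pm1$. The normalisations given by two adjacent triangles differ by factors
$Y_e^{\pm1/2}$. So the $\lambda$ of all arcs of $\Gamma$ and all boundary
segments become monomials in the $Y_e^{\pm1/2}$, and the factor above becomes a
product of real powers of the $Y_e$. The exponents lie in $\frac12\Z$, since the
factor is a ratio of Laurent polynomials in the $Y_e^{1/2}$.
\end{proof}

\subsection{Closed surfaces}
We reduce closed surfaces to the previous case by means of the torus
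$H^1(\Sigma,\C^*)$. A similar torus action is used for Fukaya categories of
surfaces in \cite{AS}.

\begin{theorem}\label{theorem:closed}
Suppose that $\Sigma$ is closed of genus $g\geq1$. Then every indecomposable
$\JJ_\Gamma$-module $M$ has a lift which is an indecomposable module over the
Jacobian algebra of a triangulated surface with non-empty boundary. Hence $F_M$
is obtained from one of the polynomials of Theorem \ref{theorem:boundary} by
identifying variables.
\end{theorem}
\begin{proof}
We present $\JJ_\Gamma$ by the unreduced quiver with potential of
\cite{LF1,LF4}, drawn on $\Sigma$. Each term of the potential comes from a
triangle or turns around a puncture, so it is contractible in $\Sigma$. Grade
the arrows by $H_1(\Sigma,\Z)$ so that the degree of a closed walk is its
homology class. The potential has degree zero. So the torus
$\mathbb T=H^1(\Sigma,\C^*)$, of dimension $2g$, acts on the variety of
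$\JJ_\Gamma$-module structures on the spaces $M_v$. This action commutes with
that of $GL=\prod_vGL(M_v)$.

The orbit $O=(GL\times\mathbb T)M$ consists of indecomposable modules whose
$GL$-orbits all have the same dimension $d$. The algebra $\JJ_\Gamma$ is tame
\cite{GLS1}, so finitely many algebraic curves meet all these $GL$-orbits.
Hence $\dim O\leq d+1$, and the stabiliser of $M$ in $GL\times\mathbb T$
projects onto a subgroup of $\mathbb T$ of dimension at least $2g-1\geq1$. A
surjection of algebraic groups maps maximal tori onto maximal tori. So the
stabiliser contains a one-parameter subgroup whose projection
$\theta\in H^1(\Sigma,\Z)$ is non-zero.

The weight spaces of this subgroup define a lift $\widetilde M$, which is
indecomposable because $M$ is. The covering quiver is the unreduced quiver of
the lifted triangulation of the $\Z$-cover of $\Sigma$ defined by $\theta$, and
$\widetilde M$ satisfies the lifted relations. No component of this cover is
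compact.

Take the finitely many triangles of the cover which share a vertex with an arc
in the support of $\widetilde M$, and glue them along their common arcs. The
component carrying $\widetilde M$ is a compact triangulated surface
$(\Sigma',\Gamma')$ with non-empty boundary. It contains the whole star of each
endpoint of each arc in the support. So the arrows and the terms of the
potential which lie in the support are the same for $\Gamma'$ as for the cover.
Thus $\widetilde M$ is a $\JJ_{\Gamma'}$-module, and Lemma \ref{lem:lift}
finishes the proof.
\end{proof}

\subsection{Positivity}

\begin{corol}\label{corol:positivity}
\begin{enumerate}[a)]
\item The $F$-polynomial of every module over a clannish algebra has
non-negative coefficients.
\item Let $\Sigma$ be a marked surface which is not a closed sphere, and let
$\Gamma$ be a tagged triangulation. Then $\chi(\Gr_{\mathbf e}(M))\geq0$ for
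every $\JJ_\Gamma$-module $M$ and every $\mathbf e$. Hence the cluster character
with respect to $\Gamma$ of every object in the cluster category \cite{Amiot} of
$\Sigma$ has non-negative coefficients.
\end{enumerate}
\end{corol}
\begin{proof}
The expressions in Theorems \ref{theorem:main}, \ref{theorem:boundary} and
\ref{theorem:closed} are subtraction-free, and $F$-polynomials are
multiplicative on direct sums. The last assertion follows from \eqref{eq:X}.
\end{proof}

For a closed sphere the torus $\mathbb T$ is trivial, and the proof of Theorem
\ref{theorem:closed} gives nothing. We leave this case open.

\section{Examples}\label{section:examples}

\subsection{The direction of a special link}
Let $Q$ be the quiver $3\xrightarrow{b}2\xrightarrow{a}1$ with a special loop
$s$ at $1$, where $a$ and $b$ lie on different sides of $2$. Its split quiver
has type $\mathbb D_5$. Consider the rank one local system on the diagram
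$$z_1\xrightarrow{\ a\ }z_2\overset{s}{\longleftrightarrow}z_3
\xleftarrow{\ a\ }z_4\xleftarrow{\ b\ }z_5 .$$
The module $M$ is a brick over a tree, so Lemma \ref{lem:lift} gives no
information about it. The rays leaving the special link begin with
$(\mathsf{in},\mathsf{free})$ at $z_2$ and with $(\mathsf{in},\mathsf{in})$ at
$z_3$. The link therefore points from $z_3$ to $z_2$. With $y_\pm=y_1t^{\pm1}$,
Theorem \ref{theorem:main} gives
\begin{align*}
F_M&=\begin{bmatrix}1&1+y_2\end{bmatrix}
\begin{bmatrix}1&0\\y_++y_-&y_+y_-\end{bmatrix}
\begin{bmatrix}1\\1+y_2+y_2y_3\end{bmatrix}\\
&=1+(y_++y_-)(1+y_2)+y_+y_-(1+y_2)(1+y_2+y_2y_3).
\end{align*}
This is easily checked directly, because the kernels of the two components of
$a$ and the image of $b$ are three distinct lines in the plane $M_2$. The
opposite direction would produce a false term $y_+y_2y_3$.

\subsection{The condition on sides}
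Add a second arrow $b':4\to2$, and a basis vector $z_0$ over $4$ which it maps
to $z_1$. Now $b$ and $b'$ end at the same side, so the quiver is no longer
sided. The plane $M_2$ carries four distinct lines, and neither $y_+y_2y_3$ nor
$y_+y_2y_4$ occurs in $F_M$. Each direction of the special link produces one of
these two terms. So in the presence of special links, the condition on sides
cannot simply be dropped from Theorem \ref{theorem:main}.

\begin{thebibliography}{99}
\bibitem{Amiot} C. Amiot, Cluster categories for algebras of global dimension 2
and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{ADSS} I. Assem, G. Dupont, R. Schiffler, D. Smith, Friezes, strings and
cluster variables, \emph{Glasg. Math. J.} 54 (2012).
\bibitem{ARS} I. Assem, C. Reutenauer, D. Smith, Friezes, \emph{Adv. Math.} 225
(2010).
\bibitem{AS} D. Auroux, I. Smith, Fukaya categories of surfaces, spherical
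objects and mapping class groups, \emph{Forum Math. Sigma} 9 (2021).
\bibitem{BKK} E. Banaian, W. Kang, E. Kelley, Skein relations for punctured
surfaces, arXiv:2409.04957.
\bibitem{BC} R. Bennett-Tennenhaus, W. Crawley-Boevey, Semilinear clannish
algebras, arXiv:2204.12138.
\bibitem{CC} P. Caldero, F. Chapoton, Cluster algebras as Hall algebras of quiver
representations, \emph{Comment. Math. Helv.} 81 (2006).
\bibitem{CI} G. Cerulli Irelli, Quiver Grassmannians associated with string
modules, \emph{J. Algebraic Combin.} 33 (2011).
\bibitem{CL} G. Cerulli Irelli, D. Labardini-Fragoso, Quivers with potentials
associated to triangulated surfaces, Part III, \emph{Compos. Math.} 148 (2012).
\bibitem{CoL} M. Cohen, M. Lustig, Paths of geodesics and geometric intersection
numbers I, in \emph{Combinatorial group theory and topology}, Ann. of Math.
Stud. 111 (1987).
\bibitem{CB} W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand
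problem, \emph{J. London Math. Soc.} 40 (1989).
\bibitem{DWZ1} H. Derksen, J. Weyman, A. Zelevinsky, Quivers with potentials and
their representations I, \emph{Selecta Math.} 14 (2008).
\bibitem{DWZ2} H. Derksen, J. Weyman, A. Zelevinsky, Quivers with potentials and
their representations II, \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and
algebras, \emph{Mem. Amer. Math. Soc.} 173 (1976).
\bibitem{Dupont} G. Dupont, Quantized Chebyshev polynomials and cluster
characters with coefficients, \emph{J. Algebraic Combin.} 31 (2010).
\bibitem{FG} V. Fock, A. Goncharov, Dual Teichm\"uller and lamination spaces, in
\emph{Handbook of Teichm\"uller theory I}, EMS (2007).
\bibitem{FST} S. Fomin, M. Shapiro, D. Thurston, Cluster algebras and
triangulated surfaces I, \emph{Acta Math.} 201 (2008).
\bibitem{FT} S. Fomin, D. Thurston, Cluster algebras and triangulated surfaces
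II: lambda lengths, \emph{Mem. Amer. Math. Soc.} 255 (2018).
\bibitem{FK} C. Fu, B. Keller, On cluster algebras with coefficients and
2-Calabi-Yau categories, \emph{Trans. Amer. Math. Soc.} 362 (2010).
\bibitem{GLS1} C. Geiss, D. Labardini-Fragoso, J. Schr\"oer, The representation
type of Jacobian algebras, \emph{Adv. Math.} 290 (2016).
\bibitem{GLS2} C. Geiss, D. Labardini-Fragoso, J. Schr\"oer, Schemes of modules
over gentle algebras and laminations of surfaces, \emph{Selecta Math.} 28 (2022).
\bibitem{GLW} C. Geiss, D. Labardini-Fragoso, J. Wilson, Bangle functions are the
generic basis for cluster algebras from punctured surfaces with boundary,
arXiv:2310.03306.
\bibitem{Haupt} N. Haupt, Euler characteristics of quiver Grassmannians and
Ringel-Hall algebras of string algebras, \emph{Algebr. Represent. Theory} 15
(2012).
\bibitem{KY} E. Kantarc{\i} O\u{g}uz, E. Y{\i}ld{\i}r{\i}m, Cluster expansions:
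T-walks, labeled posets and matrix calculations, preprint (2023).
\bibitem{LF1} D. Labardini-Fragoso, Quivers with potentials associated to
triangulated surfaces, \emph{Proc. London Math. Soc.} 98 (2009).
\bibitem{LF4} D. Labardini-Fragoso, Quivers with potentials associated to
triangulated surfaces, Part IV, \emph{Selecta Math.} 22 (2016).
\bibitem{LW1} O. Lorscheid, T. Weist, Quiver Grassmannians of type
$\widetilde D_n$, Part 2: Schubert decompositions and $F$-polynomials,
arXiv:1507.00395.
\bibitem{LW2} O. Lorscheid, T. Weist, Representation type via Euler
characteristics and singularities of quiver Grassmannians, arXiv:1706.00860.
\bibitem{MSW} G. Musiker, R. Schiffler, L. Williams, Positivity for cluster
algebras from surfaces, \emph{Adv. Math.} 227 (2011).
\bibitem{MW} G. Musiker, L. Williams, Matrix formulae and skein relations for
cluster algebras from surfaces, \emph{Int. Math. Res. Not.} (2013).
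\bibitem{Palu} Y. Palu, Cluster characters for 2-Calabi-Yau triangulated
categories, \emph{Ann. Inst. Fourier} 58 (2008).
\bibitem{QZ} Y. Qiu, Y. Zhou, Cluster categories for marked surfaces: punctured
case, \emph{Compos. Math.} 153 (2017).
\bibitem{Ros} M. Rosenlicht, On quotient varieties and the affine embedding of
certain homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 101 (1961).
\bibitem{Ts} M. Tsironis, Skein relations on punctured surfaces,
arXiv:2512.24447.
\bibitem{Wilson} J. Wilson, Surface cluster algebra expansion formulae via loop
graphs, arXiv:2006.13218.
\end{thebibliography}

\end{document}
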